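# A Direct Blow Up Argument for the Heat Flow of Harmonic Maps with Free Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the blow-up theorem of Das, Hyder and Sire for the boundary Ginzburg–Landau approximation of the heat flow of harmonic maps with free boundary. In the conformal dimension, a non-trivial harmonic disk forms at every point of energy concentration. The proof combines a reflection, uniform in the penalization parameter, with a point selection carried out backwards in time. It needs no small energy regularity theorem, monotonicity formula or energy identity. Together with the monotonicity formula, the same tools give the blow-up theorems in higher dimensions.

## 1. Introduction

The heat flow of harmonic maps was introduced by Eells and Sampson [ES] to deform a map into a harmonic one within its homotopy class. For general targets, Chen and Struwe [CS] built partially regular solutions by Ginzburg–Landau approximation. Lin and Wang [LW], extending the elliptic theory of Lin [L], traced the loss of compactness in this approximation to harmonic spheres.

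For domains with boundary, one may require the boundary values to move freely on a submanifold $N$. The resulting flow was studied by Ma [Ma] and Struwe [S2]. When the ambient space is Euclidean, the traces of its stationary solutions are the half-harmonic maps of Da Lio and Rivière [DR]; see Millot and Sire [MS]. In this setting Hyder, Segatti, Sire and Wang [HSSW] penalized the constraint on the boundary only, and proved partial regularity of the limit. Their small energy estimate for spheres was extended to other fractional exponents by Badran and Cozzi [BC].

Das, Hyder and Sire [DHS] recently showed that energy concentration in this approximation produces non-constant harmonic maps with free boundary. The purpose of this paper is to prove this more simply.

### 1.1. The Set Up

Let $N\subset\mathbb R^L$ be a smooth closed submanifold, with nearest point projection $\Pi$ defined on its $2\delta_N$-neighborhood. As in [DHS], the potential is $F=\chi(\operatorname{dist}^2(\cdot,N))$, where $\chi$ is smooth and nondecreasing, $\chi(s)=s$ for $s\le\delta_N^2$, and $\chi$ is constant for $s\ge 2\delta_N^2$. For $N=\mathbb S^{L-1}$ we also allow $F(p)=\frac14(1-|p|^2)^2$.

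Write $\mathbb H=\mathbb R^m\times[0,\infty)$, $X=(x,y)\in\mathbb H$ and $Z=(X,t)$. A *$\kappa$-solution* is an $\mathbb R^L$-valued map $u$, smooth up to the boundary, with

$$\partial_tu=\Delta u\quad\text{for }y>0,\qquad \partial_yu=\kappa\nabla F(u)\quad\text{for }y=0. \tag{1.1}$$

Its energy measure is
$$e(u)=\tfrac12|\nabla u|^2\,dX\,dt+\kappa F(u)\,dx\,dt\big|_{y=0}.$$
For a boundary point $Z_0=(X_0,t_0)$, set $T_r(t_0)=\mathbb H\times[t_0-4r^2,t_0-r^2]$ and
$$\mathcal E(u,Z_0,r)=\int_{T_r(t_0)}\mathcal G_{Z_0}\,de(u),\qquad \mathcal G_{Z_0}=\frac{e^{-|X-X_0|^2/4(t_0-t)}}{\sqrt\pi\,(4\pi)^{m/2}(t_0-t)^{(m+1)/2}}.$$

Throughout, $\varepsilon_n\to0$ and $U_n$ is an $\varepsilon_n^{-2}$-solution on $\mathbb H\times(0,\infty)$. We assume the bounds of [DHS]: for each compact $\mathcal K\subset\partial\mathbb H\times(0,\infty)$,

$$\|U_n\|_{L^\infty}\le C,\qquad \mathcal E(U_n,(X,t),r)\le C(\mathcal K)\quad\text{for }(X,t)\in\mathcal K,\ 0<r<\sqrt t/2. \tag{1.2}$$

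Fix any $\varepsilon_0>0$. The *concentration set* $\Sigma$ consists of the boundary points $Z_0$ for which $\liminf_n\mathcal E(U_n,Z_0,r)\ge\varepsilon_0^2$ holds for arbitrarily small $r$. Passing to a subsequence can only enlarge $\Sigma$.

If $Z_0$ is a boundary point and $u$ is a $\kappa$-solution, then
$$u^{Z_0,r}(X,t)=u(X_0+rX,\ t_0+r^2t)$$
is an $r\kappa$-solution. A *blow-up sequence* is a sequence $U_{n_k}^{Z_k,r_k}$ with $n_k\to\infty$, $r_k\to0$, and centers $Z_k$ in a compact subset of $\partial\mathbb H\times(0,\infty)$.

A *bubble* is a non-constant smooth map $W:\overline{\mathbb R^2_+}\to\mathbb R^L$ such that

$$\Delta W=0\ \text{ in }\mathbb R^2_+,\qquad W\in N\ \text{ and }\ \partial_yW\perp T_WN\ \text{ on }\partial\mathbb R^2_+. \tag{1.3}$$

We say that $W_k$ *converges to the bubble* $W$ if, after a rotation of the $x$ variables, $W_k\to W(x_m,y)$ in $H^1_{loc}(\mathbb H\times\mathbb R)$, and $W_k$ and $\nabla W_k$ converge locally uniformly. In particular, the limit is independent of $t$ and of $m-1$ spatial directions.

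### 1.2. Main Results

We begin with the conformal dimension.

**Theorem 1.1.** *Let $m=1$ and $Z_0\in\Sigma$. Then there is a blow-up sequence, with centers tending to $Z_0$, that converges to a bubble.*

This contains the main theorem of [DHS], their Theorem 1.1. It adds that the bubble forms at any prescribed point of $\Sigma$, that the threshold $\varepsilon_0$ is arbitrary, and that the gradients converge locally uniformly.

The proof in [DHS] has two cases. Isolated points of $\Sigma$ are treated through an energy identity based on the work of Jost, Liu and Zhu [JLZ]. The other case uses measure estimates for $\Sigma$, a covering argument showing that the potential energy vanishes, the monotonicity formula and small energy regularity of [HSSW], and Scheven's regularity theorem [Sch].

None of these enters our proof, which occupies Sections 2–4 and Proposition A.1. It rests on two observations.

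- Concentration at $Z_0$ forces large gradients *strictly before* the time $t_0$. A point selection that moves only backwards in time therefore stays in a punctured neighborhood of $Z_0$. There the limit of the measures $|\partial_tU_n|^2dX\,dt$ has small mass, whether or not it has an atom at $Z_0$. This removes the case distinction.
- The point selection supplies a Lipschitz bound, so only a linear estimate is needed for compactness. One explicit reflection reduces it to the interior estimate for the heat equation.

For $m\ge2$, pass to a subsequence such that $U_n\rightharpoonup U$ in $H^1_{loc}$ and $e(U_n)\rightharpoonup\frac12|\nabla U|^2dX\,dt+\nu$. This defines the defect measure $\nu\ge0$. Let $\mathcal P^s$ and $\mathcal P_{\dim}$ denote parabolic Hausdorff measure and dimension.

**Theorem 1.2.** *Let $m\ge2$. If $\nu\ne0$, or if $\mathcal P_{\dim}(\Sigma)>m$, then some blow-up sequence converges to a bubble.*

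**Theorem 1.3.** *Let $m\ge2$ and $\mathcal P_{\dim}(\Sigma)>m-1$. Write $Y=(x_{m-1},x_m,y)$. Then at least one of the following holds:*

1. *some blow-up sequence converges to a bubble;*
2. *after a rotation of the $x$ variables, some blow-up sequence converges, locally uniformly with its gradients on $\{Y\neq0\}$, to a map $V(Y/|Y|)$, and $V$ becomes a bubble when the upper hemisphere is identified conformally with $\mathbb R^2_+$.*

These contain Theorems 1.4 and 1.5 of [DHS]. We neither use nor reprove the energy identities of that paper.

Several ingredients are borrowed. Separating the tangential and normal parts of a solution to get uniform estimates is an idea of [HSSW]. The reflection is the classical method of images for the Robin condition; see [BF, B]. The point selection is the doubling argument known as Hofer's lemma (see [PQS]), in the backward form used by Perelman [P, §10]. The Gaussian estimates go back to Struwe [S1] and appear in [DHS]. The Pohozaev argument is that of [MS, Remark 5.3] and [DHS, Appendix A]. In higher dimensions we keep the maximal function slicing of [L, LW, DHS], but replace the iterated tangent measures by one covering argument in the style of Cheeger and Naber [CN].

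### 1.3. Notations and Conventions

- $\nabla u$ is the gradient in $X$, and $\partial_i=\partial_{x_i}$.
- We use the closed cylinders
$$P_r(Z_0)=\{y\ge0,\ |X-X_0|\le r,\ |t-t_0|\le r^2\},\qquad Q_r(Z_0)=P_r(Z_0)\cap\{t\le t_0\}.$$
The center is omitted when it is the origin. If $Z'\in Q_a(Z)$, then $Q_b(Z')\subset Q_{a+b}(Z)$.
- $\psi(u)=|\partial_tu|^2+\sum_{i=1}^{m-1}|\partial_iu|^2$. Thus $\psi(u)=|\partial_tu|^2$ when $m=1$.
- Subsequences are not relabeled.

## 2. Preliminary Results and Regularity Estimates

**Lemma 2.1** (Energy estimates). *For each compact $\mathcal K\subset\partial\mathbb H\times(0,\infty)$ there are $\Lambda,r_0>0$ such that, for all $n$, $Z_0\in\mathcal K$, $r\le r_0$ and $M\ge0$,*

$$e(U_n)(P_r(Z_0))\le\Lambda r^{m+1}, \tag{2.1}$$

$$\int_{T_r(t_0)\cap\{|X-X_0|\ge Mr\}}\mathcal G_{Z_0}\,de(U_n)\le\Lambda e^{-M^2/40}. \tag{2.2}$$

*Moreover, $e(U_n)$ is locally bounded and $\partial_tU_n$ is bounded in $L^2_{loc}(\mathbb H\times(0,\infty))$.*

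*Proof.* On $P_r(Z_0)\subset T_r(t_0+2r^2)$ we have $\mathcal G_{(X_0,t_0+2r^2)}\ge cr^{-m-1}$. On $T_r(t_0)\subset T_{2r}(t_0+3r^2)$ we have
$$\mathcal G_{Z_0}\le2^{m+1}e^{-|X-X_0|^2/40r^2}\,\mathcal G_{(X_0,t_0+3r^2)}.$$
So (2.1) and (2.2) follow from (1.2). The local bound on $e(U_n)$ follows from (1.2) at a fixed scale.

Let $u$ be a $\kappa$-solution, $\phi$ a test function that need not vanish on the boundary, and $D$ one of $\partial_t,\partial_1,\dots,\partial_m$. Integrating by parts, the boundary terms cancel by (1.1), and we get

$$\int D\phi\,de(u)=\int Du\cdot\big(\phi\,\partial_tu+(\nabla\phi\cdot\nabla)u\big)\,dX\,dt. \tag{2.3}$$

With $D=\partial_t$ and $\phi=\zeta^2$, Young's inequality gives
$$\int\zeta^2|\partial_tu|^2\,dX\,dt\le C\int\big(|\zeta\partial_t\zeta|+|\nabla\zeta|^2\big)\,de(u).\qquad\square$$

These estimates are scale invariant. Hence a blow-up sequence satisfies (2.1) and (2.2) for $Z_0$ and $r$ in any bounded range, once its index is large, with $\Lambda$ independent of the range. It is also bounded in $H^1_{loc}(\mathbb H\times\mathbb R)$.

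If $u$ is some $U_n$ or a rescaling of one, the interior estimate for bounded caloric functions gives a constant $C_0\ge1$ such that

$$|\nabla u(Z)|\le C_0/\rho\quad\text{whenever }\rho\le y\text{ and }u\text{ is defined on }Q_\rho(Z). \tag{2.4}$$

**Lemma 2.2** (Reflection). *Let $w$ be smooth on $Q_1$, with $|w|+|(\partial_t-\Delta)w|\le K$. Suppose that $\partial_yw=\beta w$ on $\{y=0\}$ for a constant $\beta\ge0$. Then the parabolic $C^{1/2}$ norm of $\nabla w$ on $Q_{1/2}$ is at most $C(m)K$, independently of $\beta$.*

*Proof.* Define
$$(\mathcal Rf)(x,y,t)=f(x,y,t)-2\beta\int_0^ye^{-\beta s}f(x,y-s,t)\,ds.$$
Then $\|\mathcal Rf\|_\infty\le3\|f\|_\infty$, and $\mathcal R$ commutes with derivatives in $x$ and $t$. Differentiating twice in $y$,
$$\partial_y^2\mathcal Rw=\mathcal R\partial_y^2w-2\beta e^{-\beta y}(\partial_yw-\beta w)\big|_{y=0}=\mathcal R\partial_y^2w.$$
On $\{y=0\}$ we have $\mathcal Rw=w$ and $\partial_y\mathcal Rw=\partial_yw-2\beta w=-\partial_yw$.

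So $w(x,-y,t):=(\mathcal Rw)(x,y,t)$ defines a $C^1$ extension of $w$ to $B_1\times[-1,0]$, where $B_1\subset\mathbb R^{m+1}$ is the unit ball. In the sense of distributions it satisfies $|w|\le 3K$ and $|(\partial_t-\Delta)w|\le3K$. The standard interior estimate for the heat equation with bounded right-hand side [LSU] now gives the result. $\square$

To apply this lemma we linearize the boundary condition. There is a neighborhood $\mathcal O$ of $N$ and a smooth map $\omega:\mathcal O\to\mathbb R^L$ such that, on $\mathcal O$,

$$D\Pi\,\nabla F=0,\qquad D\omega\,\nabla F=2\omega,\qquad F\le C|\nabla F|^2,\qquad D\Pi+D\omega\text{ is invertible}. \tag{2.5}$$

For the first potential take $\omega(p)=p-\Pi(p)$, so that $\nabla F=2\omega$. For the quartic one take $\omega(p)=\frac12(1-|p|^{-2})\,p/|p|$. In both cases $D\Pi+D\omega$ is the identity on $N$.

**Lemma 2.3** (Compactness). *Let $u_n$ be $\kappa_n$-solutions on $Q_2$ with $|u_n|+|\nabla u_n|\le K$ and $e(u_n)(Q_2)\le K$. Suppose that $\kappa_n\to\kappa\in[0,\infty]$. Then, along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ uniformly on $Q_1$, and $u$ is caloric. On $Q_1\cap\{y=0\}$:*

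- *if $\kappa<\infty$, then $\partial_yu=\kappa\nabla F(u)$;*
- *if $\kappa=\infty$, then $u\in N$, $\partial_yu\perp T_uN$, and $\kappa_nF(u_n)\to0$ uniformly.*

*Proof.* The interior estimate for the caloric function $\nabla u_n$ gives $|\partial_tu_n|\le C/y$ on $Q_{7/4}$. Let $(X,t),(X,t')\in Q_{3/2}$ with $h=|t-t'|^{1/2}\le\frac14$. Comparing through the points at height $y+h$, we get $|u_n(X,t)-u_n(X,t')|\le Ch$. So a subsequence converges uniformly on $Q_{3/2}$ to some $u$. Away from the boundary the convergence is smooth. It remains to show that $\nabla u_n$ is equicontinuous near $Q_1\cap\{y=0\}$.

**Case 1:** $\kappa=\infty$. Since $\int_{y=0}F(u_n)\le K/\kappa_n$, the boundary values of $u$ lie in $N$. Hence, for large $n$, $u_n$ maps a fixed strip $Q_{3/2}\cap\{y\le h_0\}$ into a compact subset of $\mathcal O$. By (2.5),
$$\partial_y\Pi(u_n)=0,\qquad\partial_y\omega(u_n)=2\kappa_n\,\omega(u_n)\qquad\text{on }\{y=0\}.$$
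For any smooth $G$ we have $|(\partial_t-\Delta)G(u_n)|\le C|\nabla u_n|^2$. So Lemma 2.2 applies to $\Pi(u_n)$ and $\omega(u_n)$ on small cylinders of fixed size centered on the boundary. It follows that
$$\nabla u_n=(D\Pi+D\omega)(u_n)^{-1}\,\nabla\big(\Pi(u_n)+\omega(u_n)\big)$$
is equicontinuous near the boundary.

The boundary identity $D\Pi(u_n)\partial_yu_n=0$ passes to the limit and gives $\partial_yu\perp T_uN$. Finally, on the boundary,
$$\kappa_nF(u_n)\le C\kappa_n|\nabla F(u_n)|^2=C|\partial_yu_n|^2/\kappa_n\to0.$$

**Case 2:** $\kappa<\infty$. Put $v_n=u_n-\kappa_ny\nabla F(u_n)$. Then $\partial_yv_n=0$ on the boundary, and $(\partial_t-\Delta)v_n$ is uniformly bounded. By Lemma 2.2, $\nabla v_n$ is equicontinuous. We have
$$\nabla v_n=\big(I-\kappa_nyD^2F(u_n)\big)\nabla u_n-\kappa_n\nabla F(u_n)\otimes\nabla y,$$
and the matrix is uniformly invertible for small $y$. So $\nabla u_n$ is equicontinuous near the boundary as well, and the boundary condition passes to the limit. $\square$

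**Remark 2.4.** If a harmonic map $W$ is $C^1$ up to the boundary and satisfies the boundary conditions in (1.3), then it is smooth. Indeed, near the boundary $\Pi(W)$ has zero Neumann data and $W-\Pi(W)$ has zero Dirichlet data. Their Laplacians are $\pm D^2\Pi(W)(\nabla W,\nabla W)$. Linear elliptic regularity gives $W\in C^{1,\alpha}$, and then raises $C^{k,\alpha}$ to $C^{k+1,\alpha}$. The argument is local and works in any dimension.

## 3. Blow Up Analysis

We first produce rescalings with bounded gradient, and then identify their limits.

**Lemma 3.1** (Backward point selection). *Let $u$ be some $U_n$ or a rescaling of one, and let $k\ge C_0$. Suppose that $u$ is defined on $Q_{4k\rho}(Z)$ and $|\nabla u(Z)|\ge1/\rho$. Then there are a boundary point $\hat Z$ and a scale $\lambda\le\rho$ such that $Q_{k\lambda}(\hat Z)\subset Q_{4k\rho}(Z)$ and $v=u^{\hat Z,\lambda}$ satisfies*
$$|\nabla v|\le2\ \text{ on }Q_k,\qquad\max_{Q_{C_0}}|\nabla v|\ge1.$$

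*Proof.* Start at $Z'=Z$ and write $\lambda=1/|\nabla u(Z')|$. If $|\nabla u|>2/\lambda$ at some point of $Q_{2k\lambda}(Z')$, replace $Z'$ by that point, update $\lambda$, and repeat. Each step at least halves $\lambda$, so all these cylinders lie in $Q_{4k\rho}(Z)$. Since $\nabla u$ is bounded there, the process stops.

At the final point $Z'=(x',y',t')$ we have $|\nabla u|\le2/\lambda$ on $Q_{2k\lambda}(Z')$. By (2.4), $\min\{y',2k\lambda\}\le C_0\lambda$, so $y'\le C_0\lambda$. Take $\hat Z=(x',0,t')$. $\square$

**Proposition 3.2.** *Let $(V_k)$ be a blow-up sequence. Suppose that, on $\mathbb H\times(-\infty,0]$, $\nabla V_k$ is locally uniformly bounded and $\psi(V_k)\to0$ in $L^1_{loc}$. Suppose also that $\max_{Q_R}|\nabla V_k|\ge c$ for some fixed $R,c>0$. Then, after translations in time, a subsequence is a blow-up sequence that converges to a bubble.*

*Proof.* We may assume that the parameters $\kappa_k$ of $V_k$ tend to some $\kappa\in[0,\infty]$. By (2.1), Lemma 2.3 and a diagonal argument, $V_k\to W$ and $\nabla V_k\to\nabla W$ locally uniformly on $\mathbb H\times(-\infty,0]$. The limit is bounded and $\nabla W\not\equiv0$. Since $\psi(V_k)\to0$, it depends only on $(x_m,y)$, and is therefore harmonic.

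If $\kappa<\infty$, then $\partial_yW=\kappa\nabla F(W)$ on the boundary. Letting $k\to\infty$ and then $r\to\infty$ in (2.1), we find
$$\int_{\mathbb R^2_+}|\nabla W|^2+\kappa\int_{\partial\mathbb R^2_+}F(W)<\infty.$$
Then $W$ is constant by Proposition A.1, a contradiction. Thus $\kappa=\infty$, and $W$ is a bubble by Lemma 2.3 and Remark 2.4.

Since $\partial_tV_k\to0$, the convergence also holds in $H^1(Q_{2l})$ for each $l$. Choose $k(l)$ so large that $V_{k(l)}-W$ is smaller than $1/l$ on $Q_{2l}$, both in $H^1$ and in the spatial $C^1$ norm. Require also that the rescaling factor of $V_{k(l)}$ be less than $l^{-2}$. As $W$ does not depend on time, the blow-up sequence $V_{k(l)}(X,t-l^2)$ converges to $W$ on all of $\mathbb H\times\mathbb R$. Its centers differ from those of $V_{k(l)}$ by $o(1)$. $\square$

## 4. The Conformal Case

*Proof of Theorem 1.1.* By Lemma 2.1 we may assume that $|\partial_tU_n|^2dX\,dt$ converges to a Radon measure $\tau$. Put $Z_r=(X_0,t_0-r^2)$. Call a small radius $r$ *admissible* if $\liminf_n\mathcal E(U_n,Z_0,r)\ge\varepsilon_0^2$. There are arbitrarily small admissible radii. Fix $M\ge2$ with $\Lambda e^{-M^2/40}\le\varepsilon_0^2/2$, and set $a=\varepsilon_0/(2M^2)$.

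**Step 1:** *If $r$ is admissible, then for infinitely many $n$*

$$\max_{Q_{2Mr}(Z_r)}|\nabla U_n|\ge a/r. \tag{4.1}$$

On $T_r(t_0)$ we have $\mathcal G_{Z_0}\le r^{-2}$. So (2.2) gives
$$\liminf_n e(U_n)(Q_{Mr}(Z_r))\ge\tfrac12\varepsilon_0^2r^2.$$
Suppose that (4.1) fails for all large $n$. Apply Lemma 2.3 at the fixed scale $Mr$, with $\kappa=\infty$. Along a subsequence, the boundary part of the energy in $Q_{Mr}(Z_r)$ tends to zero. The interior part is at most
$$\tfrac12(a/r)^2\,|Q_{Mr}|=\tfrac{\pi}{16}\varepsilon_0^2r^2.$$
This is a contradiction.

**Step 2:** *Choice of the rescalings.*

Fix an integer $k\ge C_0$ and consider the compact set
$$D=Q_{(2M+4k/a)r}(Z_r).$$
It does not contain $Z_0$, and it shrinks to $Z_0$ as $r\to0$. Since $\tau$ is a Radon measure, $\tau(P_\rho(Z_0)\setminus\{Z_0\})\to0$ as $\rho\to0$. So we can choose an admissible $r$ with $D\subset P_{1/k}(Z_0)$ and $\tau(D)<1/k$. As $D$ is compact, there is $n=n_k\ge k$ for which (4.1) holds and
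$$\int_D|\partial_tU_n|^2\,dX\,dt<1/k.$$

Apply Lemma 3.1 with $\rho=r/a$, at a point where the maximum in (4.1) is attained. We obtain $\hat Z_k$ and $\lambda_k$ with $Q_{k\lambda_k}(\hat Z_k)\subset D$. In particular $\hat Z_k\to Z_0$ and $\lambda_k\to0$. For $m=1$ the integral of $|\partial_tu|^2$ is scale invariant. Hence $V_k=U_{n_k}^{\hat Z_k,\lambda_k}$ satisfies
$$|\nabla V_k|\le2\ \text{ on }Q_k,\qquad\max_{Q_{C_0}}|\nabla V_k|\ge1,\qquad\int_{Q_k}|\partial_tV_k|^2<1/k.$$
Proposition 3.2 completes the proof. $\square$

## 5. The Problem in Higher Dimensions

From now on $m\ge2$. We need the monotonicity formula of [S1, HSSW], and include its short proof.

**Lemma 5.1** (Monotonicity formula). *Let $u$ be some $U_n$ or a rescaling of one. Then $\mathcal E(r)=\mathcal E(u,Z_0,r)$ is nondecreasing in $r$, and for $R\ge2r$*

$$\mathcal E(R)-\mathcal E(r)\ge\int_{t_0-R^2}^{t_0-4r^2}\!\!\int_{\mathbb H}\frac{|(X-X_0)\cdot\nabla u+2(t-t_0)\partial_tu|^2}{4(t_0-t)}\,\mathcal G_{Z_0}\,dX\,dt. \tag{5.1}$$

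*Proof.* Take $Z_0=0$ and write $u^r=u^{0,r}$. With all integrals taken at $t=-1$, let
$$\mathcal D(r)=\tfrac12\int_{\mathbb H}|\nabla u^r|^2\mathcal G_0+r\kappa\int_{\partial\mathbb H}F(u^r)\mathcal G_0.$$
Since $u$ is bounded and $\kappa$ is fixed, Schauder estimates for the Neumann problem bound the derivatives of $u$ uniformly in $X$ on compact time intervals. We may therefore differentiate and integrate by parts. At $t=-1$ we have $\Delta u^r-\frac12X\cdot\nabla u^r=-\frac r2\partial_ru^r$, so
$$\mathcal D'(r)=\frac r2\int_{\mathbb H}|\partial_ru^r|^2\mathcal G_0+\kappa\int_{\partial\mathbb H}F(u^r)\mathcal G_0.$$
Moreover $\mathcal E(r)=2\int_1^2\mathcal D(r\sigma)\,d\sigma/\sigma$. Thus $\mathcal E$ is nondecreasing, $\mathcal D\le\mathcal E$, and $\mathcal E(R)-\mathcal E(r)\ge\mathcal D(R)-\mathcal D(2r)$. Integrating $\mathcal D'$ gives (5.1). $\square$

Let $(u_n)$ be either $(U_n)$ or a blow-up sequence, and suppose that $e(u_n)\rightharpoonup\mu$. Define $\mathcal E(\mu,Z,r)$ by integrating against $\mu$. The inequality $\mathcal D\le\mathcal E$ bounds the local energies of the time slices, so $\mu$ gives no mass to any time slice. Together with (2.2), this shows that

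$$\mathcal E(u_n,Z_n,r)\to\mathcal E(\mu,Z,r)\quad\text{for boundary points }Z_n\to Z, \tag{5.2}$$

where $r$ is taken small if $u_n=U_n$. So $\mu$ inherits (2.1), (2.2) and monotonicity, and the density $\Theta(\mu,Z)=\lim_{r\to0}\mathcal E(\mu,Z,r)$ exists.

**Lemma 5.2.** *At a boundary point $Z$, we have $\Theta(\mu,Z)=0$ if and only if the gradients $\nabla u_n$ are uniformly bounded in a neighborhood of $Z$.*

*Proof.* Suppose the gradients are bounded. By Lemma 2.3, along a subsequence $\kappa_nF(u_n)$ is bounded on the boundary near $Z$. So $\mu(P_r(Z))\le Cr^{m+2}$, and (2.2) gives $\Theta(\mu,Z)=0$.

Otherwise, along a subsequence, $|\nabla u_n(Z_n)|\to\infty$ for some $Z_n\to Z$. Lemma 3.1 with $k=4C_0$ gives $\hat Z_n\to Z$ and $\lambda_n\to0$. By Lemma 2.3, the gradients of $u_n^{\hat Z_n,\lambda_n}$ subconverge uniformly on $Q_{2C_0}$ to a continuous non-zero limit. Hence there are $b,\theta>0$ with $\mathcal E(u_n,\hat Z_n,b\lambda_n)\ge\theta$ for large $n$. Monotonicity and (5.2) give $\Theta(\mu,Z)\ge\theta$. $\square$

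The next proposition removes the gradient bound from Proposition 3.2.

**Proposition 5.3.** *Let $(V_n)$ be a blow-up sequence with $\psi(V_n)\to0$ in $L^1_{loc}(\mathbb H\times\mathbb R)$. Suppose that $\nabla V_n$ does not tend to zero locally uniformly. Then some blow-up sequence converges to a bubble.*

*Proof.* Passing to a subsequence, choose $R>1$ with $\max_{P_{R-1}}|\nabla V_n|>1/R$ for all $n$. Let $k_n\to\infty$ so slowly that $k_n^2$ times the rescaling factor of $V_n$ tends to zero, and
$$\delta_n:=\int_{P_{k_n^2}}\psi(V_n)\to0.$$

**Step 1:** *A good line.* For $z=(x',t)\in\mathbb R^{m-1}\times\mathbb R$ and $s\in\mathbb R$, let $[z,s]$ denote the boundary point $(x',s,0,t)$. Integrate $\psi(V_n)\mathbf 1_{P_{k_n^2}}$ in $(x_m,y)$ to obtain a function of $z$ with $L^1$ norm $\delta_n$. Apply to it the weak $(1,1)$ inequality for the parabolic maximal function in $z$. This gives $z_n=(x_n',t_n)$ with $|x_n'|,|t_n|\le1$ such that

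$$\int_{P_\rho([z_n,s])}\psi(V_n)\le C\delta_n\rho^{m+1}\quad\text{whenever }P_\rho([z_n,s])\subset P_{k_n^2}. \tag{5.3}$$

**Step 2:** *Point selection on the line.* Call $(s,\rho)$ *active* if $\max_{P_\rho([z_n,s])}|\nabla V_n|>1/\rho$. The pair $(0,R)$ is active. Starting from it, replace $(s,\rho)$ by an active pair $(s',\rho/2)$ with $|s'-s|\le k_n\rho$, as long as one exists. Throughout, $|s|\le2k_nR$. Since $V_n$ is smooth, the process stops at some $(s_n,\lambda_n)$ with $\lambda_n\le R$.

The maps $W_n=V_n^{[z_n,s_n],\lambda_n}$ form a blow-up sequence, and
$$\max_{P_1}|\nabla W_n|>1,\qquad|\nabla W_n|\le2\ \text{ on }P_{1/2}([0,s])\ \text{ for }|s|\le k_n.$$
By (5.3) and $\lambda_n\le R$, we also have $\psi(W_n)\to0$ in $L^1_{loc}$.

**Step 3:** *The bound spreads.* Let $e(W_n)\rightharpoonup\mu$ along a subsequence. By (2.3), $\mu$ is invariant under translations in $z$. By Lemma 5.2, $\Theta(\mu,\cdot)$ vanishes at every point $[0,s]$. It therefore vanishes on the whole boundary. Using Lemma 5.2 again, together with (2.4), we see that $\nabla W_n$ is locally uniformly bounded on $\mathbb H\times\mathbb R$. Now apply Proposition 3.2 to $W_n(X,t+1)$. $\square$

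It remains to find sequences with enough symmetry. Pass to a subsequence with $e(U_n)\rightharpoonup\mu$ and $|\partial_tU_n|^2dX\,dt\rightharpoonup\tau$. Set $S=\{\Theta(\mu,\cdot)>0\}$. By (5.2), $\Sigma\subset S$.

**Proposition 5.4.** *Let $j\in\{m-2,m-1\}$, and suppose that $\mathcal P_{\dim}(S)>j+1$. Then, after a rotation of the $x$ variables, there is a blow-up sequence $(V_k)$ with parameters $\kappa_k\to\infty$ such that $e(V_k)\rightharpoonup\mu_*\ne0$ and*

$$\partial_tV_k,\ \ \partial_1V_k,\dots,\partial_jV_k,\ \ X\cdot\nabla V_k\ \longrightarrow\ 0\quad\text{in }L^2_{loc}(\mathbb H\times\mathbb R). \tag{5.4}$$

*Proof.* Fix $s>j+1\ge m-1$ with $\mathcal P^s(S)>0$. By the Vitali covering lemma, the set where $\limsup_{r\to0}r^{1-m}\tau(P_r(Z))>0$ has $\sigma$-finite $\mathcal P^{m-1}$ measure, so it is $\mathcal P^s$-null. Hence there are $\theta>0$ and a set $A\subset S$, relatively compact in $\partial\mathbb H\times(0,\infty)$, such that $\mathcal P^s(A)>0$ and
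$$\Theta(\mu,Z)\ge\theta,\qquad\tau(P_r(Z))=o(r^{m-1})\qquad\text{for }Z\in A.$$

Fix $k\ge2$. For each $Z\in A$ and all sufficiently small $r$,

$$\mathcal E(\mu,Z,kr)-\mathcal E(\mu,Z,r/k)<1/k,\qquad\tau(P_{kr}(Z))<r^{m-1}/k. \tag{5.5}$$

By countable subadditivity, the smallness of $r$ can be taken uniform on a subset of $A$ of positive $\mathcal P^s$ measure. Apply Lemma A.2 to this subset. We obtain $r=r_k<1/k$ and points $Z_k^0,\dots,Z_k^j$, in the position described there, at which (5.5) holds.

Choose $n_k\ge k$ so large that (5.5) holds at these points with $e(U_{n_k})$ and $|\partial_tU_{n_k}|^2dX\,dt$ in place of $\mu$ and $\tau$. Require also that $r_k\varepsilon_{n_k}^{-2}>k$ and $\mathcal E(U_{n_k},Z_k^0,2r_k)>\theta/2$. Put $V_k=U_{n_k}^{Z_k^0,r_k}$. Then $\int_{P_k}|\partial_tV_k|^2<1/k$.

The rescaled points $(\xi_k^i,t_k^i)$ lie in $P_1$, and $\xi^0_k=0$. Along a subsequence $\xi_k^i\to\xi^i$, where $\xi^1,\dots,\xi^j\in\partial\mathbb H$ are linearly independent by Lemma A.2. By (5.1) and (5.5),
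$$(X-\xi_k^i)\cdot\nabla V_k+2(t-t_k^i)\partial_tV_k\to0\quad\text{in }L^2_{loc}(\{t<-1\}).$$
Since $\partial_tV_k\to0$, taking $i=0$ and then subtracting gives $X\cdot\nabla V_k\to0$ and $\xi^i\cdot\nabla V_k\to0$ there. After a rotation, this is (5.4) on $\{t<-1\}$.

Let $e(V_k)\rightharpoonup\mu_*$ along a subsequence. Then $\mathcal E(\mu_*,0,2)\ge\theta/2$, so $\mu_*\ne0$. By (2.3), $\mu_*$ is invariant under time translations. Replace $V_k(X,t)$ by $V_k(X,t-h_k)$, with $h_k\to\infty$ sufficiently slowly. This leaves $\mu_*$ unchanged and gives (5.4) for all times. $\square$

*Proof of Theorem 1.2.* By Lemmas 5.2 and 2.3 and interior estimates, $\nu$ vanishes near every point outside $S$. Since $\nu\le\mu$ satisfies (2.1), it vanishes on $\mathcal P^{m+1}$-null subsets of the boundary. So $\nu\ne0$ implies $\mathcal P^{m+1}(S)>0$. Under either hypothesis, therefore, $\mathcal P_{\dim}(S)>m$.

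Proposition 5.4 with $j=m-1$ gives a blow-up sequence with $\psi(V_k)\to0$ in $L^1_{loc}$. If $\nabla V_k$ tended to zero locally uniformly, Lemma 2.3 with $\kappa=\infty$ would give $\mu_*=0$. Hence Proposition 5.3 applies. $\square$

*Proof of Theorem 1.3.* Take $(V_k)$ from Proposition 5.4 with $j=m-2$. By (5.4), $Y\cdot\nabla_YV_k\to0$ in $L^2_{loc}$.

**Case 1:** $\Theta(\mu_*,Z)>0$ at some boundary point $Z$ whose $Y$-component $Y_0$ is non-zero. Rotate $(x_{m-1},x_m)$ so that $Y_0$ points along the $x_{m-1}$-axis. Then
$$|Y_0|\,|\partial_{m-1}V_k|\le|Y\cdot\nabla_YV_k|+|Y-Y_0|\,|\nabla V_k|.$$
For fixed $R,\rho>0$, (5.4) and (2.1) now give
$$\limsup_{k\to\infty}\int_{P_R}\psi\big(V_k^{Z,\rho}\big)\le C\,R^{m+3}\rho^2/|Y_0|^2.$$
By Lemma 5.2, $\limsup_k\max_{P_1}|\nabla V_k^{Z,\rho}|=\infty$ for every $\rho$. A diagonal sequence with $\rho\to0$ therefore satisfies the hypotheses of Proposition 5.3. This gives the first alternative.

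**Case 2:** There is no such point. By Lemmas 5.2 and 2.3 and (2.4), a subsequence converges, locally uniformly with its gradients on $\{Y\ne0\}$, to a map $V$. By (5.4), $V$ depends only on $Y/|Y|$. It is harmonic, satisfies the free boundary conditions, and is smooth by Remark 2.4.

On $\{Y\ne0\}$ we have $\mu_*=\frac12|\nabla V|^2dX\,dt$. The set $\{Y=0\}$ has parabolic dimension $m$, so it is $\mu_*$-null by (2.1). As $\mu_*\neq0$, $V$ is not constant. Its restriction to the upper hemisphere is thus a non-constant harmonic map with free boundary on $N$. Conformal invariance gives the second alternative. $\square$

## Appendix A

**Proposition A.1.** *Let $0\le\kappa<\infty$, and let $W\in C^1(\overline{\mathbb R^2_+};\mathbb R^L)$ be bounded and harmonic, with $\partial_yW=\kappa\nabla F(W)$ on the boundary. If $\int_{\mathbb R^2_+}|\nabla W|^2+\kappa\int_{\partial\mathbb R^2_+}F(W)<\infty$, then $W$ is constant.*

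*Proof.* Put $f(x)=\kappa F(W(x,0))$. The vector field $(X\cdot\nabla W)\cdot\nabla W-\frac12|\nabla W|^2X$ is divergence free. Its outward flux density on $\{y=0\}$ is $-xf'(x)$. Integrate over the half disk of radius $R$, and then by parts in $x$, to get
$$\int_{-R}^Rf\,dx\le R\Big(f(R)+f(-R)+\tfrac12\int_{\{|X|=R,\ y>0\}}|\nabla W|^2\Big).$$
The bracket is integrable in $R$, so the right-hand side tends to zero along a sequence $R\to\infty$. Thus $f\equiv0$. Since $F\ge0$, this gives $\partial_yW=\kappa\nabla F(W)=0$ on the boundary. The even reflection of $W$ is then bounded and harmonic on $\mathbb R^2$, hence constant. $\square$

**Lemma A.2.** *Let $0\le j\le m-1$ and $s>j+1$. There is $\delta=\delta(m,j,s)\in(0,1)$ with the following property. If $A\subset\partial\mathbb H\times\mathbb R$ has $\mathcal P^s(A)>0$, then for some arbitrarily small $r$ there are points $Z^i=(X^i,t^i)\in A\cap P_r(Z^0)$, $0\le i\le j$, such that each $X^i$ with $i\ge1$ has distance at least $\delta r$ from the affine span of $X^0,\dots,X^{i-1}$.*

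*Proof.* We may assume $j\ge1$. Suppose the conclusion fails for all $r\le r_1$. Given $Z^0\in A$ and such an $r$, the successive choice of $Z^1,Z^2,\dots$ stops before $Z^j$. So $A\cap P_r(Z^0)$ lies within distance $\delta r$ of $E\times\mathbb R$, for an affine subspace $E$ of dimension at most $j-1$. It is therefore covered by $C(m)\delta^{-(j-1)}\delta^{-2}$ cylinders of radius $\delta r$ centered in $A$.

Iterating $q$ times, we cover $A\cap P_{r_1}(Z^0)$ by cylinders whose radii satisfy
$$\sum_ir_i^s\le\big(C(m)\delta^{s-j-1}\big)^q\,r_1^s.$$
Choose $\delta$ so that $C(m)\delta^{s-j-1}<1$, and let $q\to\infty$. Then $\mathcal P^s(A\cap P_{r_1}(Z^0))=0$ for every $Z^0\in A$. Hence $\mathcal P^s(A)=0$, a contradiction. $\square$
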